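\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open Problem}
\newtheorem*{definition*}{Definition}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the upper bound on peeling sequences\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A peeling sequence of a finite set in $\R^d$ is an order of deleting its points in which each point is a vertex of the convex hull of those still present. Let $g_d(n)$ be the least number of peeling sequences of an $n$-point set in general position. Simon proved that $g_d(n)=O\bigl((d+m)^{\frac{d+2m-1}{m}n}\bigr)$ for every positive integer $m$, which gives $g_d(n)=O(d^{(2+\epsilon)n})$ in high dimensions. We give a short, self-contained proof of this bound, with constant $1$. It uses a single property of a set divided into blocks: every subset either has at most $d+m$ vertices or lies in fewer than $d+m$ blocks. In a closing remark we also lower the base of the exponential from order $d^2\ln^2 d$ to order $d^2\ln d$.
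\end{abstract}

\section{Introduction}

Let $P\subset\R^d$ be a finite set in general position, meaning that any $d+1$ or fewer of its points are affinely independent. By a \emph{vertex} of a finite set we mean a vertex of its convex hull. An ordering $p_1,\dots,p_n$ of $P$ is a \emph{peeling sequence} if $p_i$ is a vertex of $\{p_i,\dots,p_n\}$ for every $i$. In convex position all $n!$ orderings qualify. The question is how few there can be.

\begin{definition*}
We write $g_d(P)$ for the number of peeling sequences of $P$, with $g_d(\emptyset)=1$. The smallest value of $g_d(P)$ among $n$-point sets in general position in $\R^d$ is denoted by $g_d(n)$.
\end{definition*}

Dumitrescu~\cite{Dum} raised the question in the plane. Dumitrescu and T\'oth~\cite{DT} then proved that $g_d(n)=\Omega((d+1)^n)$ and $g_d(n)\le(d+1)^{(d+1)^2n}$. Simon~\cite{Simon} reduced the upper bound as follows.

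\begin{theorem}[Simon]\label{thm:main}
For all integers $d\ge3$ and $n\ge2$,
\[
g_d(n)\le(d+d\ln d)^{\left(2+\frac{d-1}{\lfloor d\ln d\rfloor}\right)n}.
\]
\end{theorem}

This comes from a bound with a free parameter $m$. Both bounds appear in~\cite{Simon} with a constant factor in front, and we state them in the form proved here.

\begin{theorem}\label{thm:m}
For all integers $d\ge2$, $m\ge1$ and $n\ge1$,
\[
g_d(n)\le(d+m)^{\frac{d+2m-1}{m}(n-1)}.
\]
\end{theorem}

\begin{corollary}[Simon]\label{cor:eps}
Given $\epsilon>0$, every sufficiently large $d$ satisfies $g_d(n)\le d^{(2+\epsilon)n}$ for all $n$.
\end{corollary}

The purpose of this note is a simpler proof of these results. We arrange $d+2m-1$ copies of a smaller example, called blocks, so that
\begin{equation}\tag{$*$}\label{eq:star}
\text{every subset has at most $d+m$ vertices, or meets fewer than $d+m$ blocks.}
\end{equation}
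In the first case there are few choices for the next point. In the second, the rest of the peeling is a shuffle of peelings of few blocks.

The proof in~\cite{Simon} follows each peeling sequence through time, singles out the first $m$ blocks to disappear, and shows that their internal orders are forced. Property~\eqref{eq:star} makes that analysis unnecessary. It can also be checked when the blocks lie exactly on rays from the origin, since it then survives a small perturbation. The rays are explicit, so neither the defense numbers of~\cite{Simon} nor an appeal to Gale's theorem is needed. Finally, with $n-1$ in the exponent the induction starts from one point, and has no constant to tune and no range of small cases to check.

\smallskip
\textbf{Related work.} The configuration we use is essentially Simon's, and its ingredients are not new. Recursion with flattened copies along rays is due to Dumitrescu and T\'oth~\cite{DT}, who trace it to Edelsbrunner and Welzl~\cite{EW}. The shuffle estimate~\eqref{eq:shuffle} below is also from~\cite{DT}. Taking $d+2m-1$ rays from Gale's theorem~\cite{Gale}, and moving the later blocks towards the origin, are ideas of Simon~\cite{Simon}. The vectors in Section~\ref{sec:origin} come from the standard moment curve proof of Gale's theorem; see~\cite[Section~3.5]{Mat}.

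In the plane, the base $12.29$ of~\cite{DT} was lowered to $9.78$ by Simon~\cite{Simon2}, to $8+o(1)$ by Hisatsuga, Johnston and Miyazaki~\cite{HJM}, and to $6.57$ by Simon~\cite{Simon3}. The authors of~\cite{HJM} also sketch how their weighted counting extends to higher dimensions, without stating a bound.

\smallskip
Section~\ref{sec:origin} describes the rays, Section~\ref{sec:construction} places the blocks, and Section~\ref{sec:proof} proves the three statements above. Section~\ref{sec:remarks} contains the improvement for large $d$, on which nothing else depends. Throughout, $d\ge2$ and $m\ge1$ are fixed, and
\[
k=d+m,\qquad D=d+2m-1.
\]

\section{Surrounding the origin}\label{sec:origin}

For $1\le i\le D$ let
\[
v_i=(-1)^i\,(1,i,i^2,\dots,i^{d-1})\in\R^d.
\]
Call indices $i_0<i_1<\dots<i_d$ \emph{alternating} if consecutive ones have opposite parity.

\begin{lemma}\label{lem:rays}
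\begin{itemize}
\item[a)] Any $k$ of the indices $1,\dots,D$ include $d+1$ alternating ones.
\item[b)] If $i_0<\dots<i_d$ are alternating, then any positive multiples of $v_{i_0},\dots,v_{i_d}$ have the origin in the interior of their convex hull.
\end{itemize}
\end{lemma}

\begin{proof}
a) Cut an increasing list of indices into \emph{runs}, that is, maximal stretches of equal parity. The list $1,\dots,D$ has $D$ runs, and deleting an index lowers the number of runs by at most two. After $D-k=m-1$ deletions, at least $D-2(m-1)=d+1$ runs remain. Take one index from each of the first $d+1$.

b) Otherwise some $u\ne0$ satisfies $u\cdot v_{i_j}\ge0$ for all $j$. Then the nonzero polynomial $f(t)=u_1+u_2t+\dots+u_dt^{d-1}$ satisfies $(-1)^{i_j}f(i_j)\ge0$. The coefficient of $t^d$ in Lagrange's interpolation formula for $f$ is
\[
\sum_{j=0}^d\frac{f(i_j)}{\prod_{l\ne j}(i_j-i_l)}=0.
\]
The denominators alternate in sign, so no two terms have opposite signs. Hence all terms vanish and $f$ has $d+1$ roots, a contradiction.
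\end{proof}

\section{The Construction}\label{sec:construction}

Being a vertex of a finite set, and being interior to its convex hull, are both preserved when the points move slightly. In general position every point of the set has one of these two properties. So if we apply an invertible affine map to a set $X$ in general position, and then a small enough perturbation, every subset keeps its peeling sequences. We call the result a \emph{copy} of $X$.

\begin{lemma}\label{lem:blocks}
For every finite $X\subset\R^d$ in general position, there is a set $P$ in general position, made of disjoint copies $A_1,\dots,A_D$ of $X$ (the \emph{blocks}), with the following property. If $Q\subseteq P$ meets blocks with alternating indices $i_0<\dots<i_d$, then $Q$ has at most one vertex in each block, and none in any $A_j$ with $j>i_d$.
\end{lemma}

\begin{proof}
Rotate and translate $X$ so that the first coordinates $x_1$ of its points are distinct and positive. We will take
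\[
A_i=\{\lambda_i x_1v_i+\varepsilon x: x\in X\}.
\]
First let $\varepsilon=0$, so that $A_i$ consists of $|X|$ points on the ray through $v_i$. Choose $\lambda_1,\dots,\lambda_D>0$ in turn, each so small that $A_j$ is interior to every polytope that is spanned by points of earlier blocks and has the origin in its interior. This is possible because there are finitely many such polytopes.

Let $Q$ be as in the statement, and pick a point of $Q$ in each of $A_{i_0},\dots,A_{i_d}$. By Lemma~\ref{lem:rays}b), the origin is interior to the convex hull of these points. Therefore so is every block $A_j$ with $j>i_d$. Moreover, a point of $Q$ that is not the outermost point of $Q$ on its ray lies strictly between the origin and another point of $Q$, so it too is interior to $\conv Q$.

All these points remain interior under small perturbations, and there are finitely many sets $Q$. The property therefore persists for small $\varepsilon>0$. For such $\varepsilon$ the linear map defining $A_i$ is invertible, since its determinant is $\varepsilon^{d-1}(\varepsilon+(-1)^i\lambda_i)$. A last small perturbation puts $P$ in general position.
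\end{proof}

The set $P$ satisfies~\eqref{eq:star}. Indeed, if $Q$ meets at least $k$ blocks, apply Lemma~\ref{lem:rays}a) to the first $k$ of them. By Lemma~\ref{lem:blocks}, all vertices of $Q$ lie in these $k$ blocks, at most one in each.

\section{Proof of the upper bound}\label{sec:proof}

A vertex of a set is a vertex of every subset containing it. Hence a peeling sequence of $Q\subseteq P$ induces a peeling sequence of each $Q\cap A_i$. It is determined by these induced sequences together with the list of blocks visited, and the last entry of that list is determined by the others. So if $Q$ meets exactly $b\ge1$ blocks, then
\begin{equation}\label{eq:shuffle}
g_d(Q)\le b^{|Q|-1}\prod_{i:\,Q\cap A_i\ne\emptyset}g_d(Q\cap A_i).
\end{equation}

\begin{lemma}\label{lem:count}
If every subset of $X$ has at most $G$ peeling sequences, then every nonempty $Q\subseteq P$ has at most $k^{|Q|-1}G^{k-1}$.
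\end{lemma}

\begin{proof}
We use induction on $|Q|$. If $Q$ meets fewer than $k$ blocks, as it does when $|Q|=1$, the bound follows from~\eqref{eq:shuffle}. Otherwise~\eqref{eq:star} leaves at most $k$ choices for the first point, and each has at most $k^{|Q|-2}G^{k-1}$ continuations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
Let $a=k^{D/m}$. Since $D=m+k-1$, we have $k\,a^{(k-1)/D}=a$. We show by induction that for every $n$ there is an $n$-point set in general position all of whose subsets have at most $a^{n-1}$ peeling sequences.

This is clear for $n=1$. For $n\ge2$ let $s=\lceil n/D\rceil$, so that $s<n$ and $s-1\le(n-1)/D$. Let $X$ be the set already found for $s$, form $P$ by Lemma~\ref{lem:blocks}, and keep any $n$ of its $Ds$ points. By Lemma~\ref{lem:count}, the number of peeling sequences of any subset of these points is at most
\[
k^{n-1}a^{(s-1)(k-1)}\le\bigl(k\,a^{(k-1)/D}\bigr)^{n-1}=a^{n-1}.\qedhere
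\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:eps}]
Take $m=\lfloor d\ln d\rfloor$ in Theorem~\ref{thm:m}. Then $d+m\le d+d\ln d$ and $D/m=2+(d-1)/m$, which gives Theorem~\ref{thm:main}. The corollary follows because $d+d\ln d=d^{1+o(1)}$ and $(d-1)/m\to0$ as $d\to\infty$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

For every $m$, the base in Theorem~\ref{thm:m} is at least $m^2e^{(d-1)(\ln d)/m}\ge\frac12(d-1)^2\ln^2d$. Lemma~\ref{lem:blocks} says more than~\eqref{eq:star}, and the extra information saves one logarithm. To use it we let the inductive bound shrink with the size of the subset, much as is done for truncated blocks in~\cite{HJM}.

\begin{proposition}\label{prop:better}
Fix $d\ge2$ and $m\ge1$, and let $K=d+m-1$. Then, as $n\to\infty$,
\[
g_d(n)\le\bigl((d+2)K^{K/m}\bigr)^{n+o(n)}.
\]
For $m=\lceil d\ln d\rceil$ the base is $(e+o(1))\,d^2\ln d$ as $d\to\infty$.
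\end{proposition}

\begin{proof}
Let $|X|=s$, and suppose that $g_d(Y)\le B(d+2)^{|Y|}$ for all $Y\subseteq X$; in particular $B\ge1$. Form $P$ by Lemma~\ref{lem:blocks}. For $Q\subseteq P$, cut the list of blocks meeting $Q$ into runs, as in Lemma~\ref{lem:rays}. Call the first block of each run a \emph{leader} and the other listed blocks \emph{followers}. If $A_i$ is a follower, then $A_{i-1}$ misses $Q$, so there are at most $D/2\le K$ followers. Let $r$ be the number of runs, let $w$ be the number of points of $Q$ in followers, and put
\[
\mu(Q)=w+s\left\lfloor\frac{r+d}{2}\right\rfloor .
\]

Deleting a point from a follower lowers $\mu$ by one. Deleting a point from a leader does not raise $\mu$. Indeed, $r$ never grows, and $w$ can grow only when a run vanishes and its two neighbours merge; then $w$ grows by at most $s$, while $r$ falls by two. In particular, $\mu(Q)\le\mu(P)=sK$.

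We prove by induction on $|Q|$ that
\begin{equation}\label{eq:refined}
g_d(Q)\le B^KK^{\mu(Q)}(d+2)^{|Q|}.
\end{equation}
The empty set satisfies this. If $1\le r\le d$, then $\mu(Q)\ge w+sr\ge|Q|$, and $Q$ meets at most $K$ blocks by Lemma~\ref{lem:rays}a). So~\eqref{eq:refined} follows from~\eqref{eq:shuffle}. If $r>d$, the first $d+1$ leaders have alternating indices. By Lemma~\ref{lem:blocks}, $Q$ has at most $d+1$ vertices in leaders and at most $K$ in followers. Summing over the first point deleted gives
\[
g_d(Q)\le\bigl(d+1+K\cdot K^{-1}\bigr)B^KK^{\mu(Q)}(d+2)^{|Q|-1},
\]
which is~\eqref{eq:refined}.

Thus $P$ and its subsets satisfy the assumption made on $X$, with $(K^sB)^K$ in place of $B$. Recursing as in Section~\ref{sec:proof}, we get $g_d(n)\le B_n(d+2)^n$, where $B_1=1$ and $B_n=(K^sB_s)^K$ for $n\ge2$ and $s=\lceil n/D\rceil$. With $\ell=\lceil\log_Dn\rceil$,
\[
\log_KB_n=\sum_{j=1}^{\ell}K^j\left\lceil\frac{n}{D^j}\right\rceil\le\frac{Kn}{D-K}+O(K^\ell)=\frac{K}{m}\,n+o(n),
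\]
because $K=D-m<D$. This proves the bound. Finally, $K^{K/m}=K\cdot K^{(d-1)/m}$, and for $m=\lceil d\ln d\rceil$ we have $K\sim d\ln d$ and $K^{(d-1)/m}\to e$.
\end{proof}

The base in the lower bound is linear in $d$, so a gap of a factor of order $d\ln d$ remains.

\begin{problem}
Is there a $\delta>0$ such that $g_d(n)=O(d^{(2-\delta)n})$ for every sufficiently large $d$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{Dum} A.~Dumitrescu, Peeling sequences, \emph{Mathematics} 10 (2022), 4287.

\bibitem{DT} A.~Dumitrescu and G.~T\'oth, Peeling sequences, \emph{Discrete Comput. Geom.}, doi:10.1007/s00454-023-00616-8; arXiv:2211.05968.

\bibitem{EW} H.~Edelsbrunner and E.~Welzl, On the number of line separations of a finite set in the plane, \emph{J. Combin. Theory Ser. A} 38 (1985), 15--29.

\bibitem{Gale} D.~Gale, Neighboring vertices on a convex polyhedron, in \emph{Linear Inequalities and Related Systems}, Ann. of Math. Studies 38, Princeton University Press, 1956, 255--263.

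\bibitem{HJM} A.~Hisatsuga, G.~Johnston and R.~Miyazaki, A base-$8$ upper bound for planar peeling sequences, arXiv:2609.13122 (2026).

\bibitem{Mat} J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Simon} D.~G.~Simon, The minimum number of peeling sequences of a point set, arXiv:2312.00244 (2023).

\bibitem{Simon2} D.~G.~Simon, Further analysis of peeling sequences, arXiv:2510.03832 (2025).

\bibitem{Simon3} D.~G.~Simon, Peeling sequences: a directional method for the three-block construction, arXiv:2609.19540 (2026).

\end{thebibliography}

\end{document}
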